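\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\AAA}{\mathcal{A}}

\title[Intervals of elimination trees]{Intervals of elimination trees: the M\"obius function of graph associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The maximal tubings of a graph, or equivalently its elimination trees, form a poset which generalizes the weak order and the Tamari lattice but is not always a lattice. We show that an open interval of this poset is homotopy equivalent to a sphere if it comes from a face of the graph associahedron, and is contractible otherwise. This proves a conjecture of Barnard and McConville on the M\"obius function. The main tool is the reading of first occurrences in a permutation with repeated letters, which resembles the chain realization of the metasylvester lattice. It gives the homotopy type of every interval of every hypergraphic poset. For nestohedra, only spheres and points occur. For general hypergraphs, every finite complex occurs up to suspension.
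\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The weak order and the Tamari lattice have the same local topology. An open interval is homotopy equivalent to a sphere when it comes from a face of the permutahedron or of the associahedron, and is contractible otherwise \cite{Bj84,BW}. The two M\"obius functions define the monomial bases of the Malvenuto--Reutenauer and Loday--Ronco Hopf algebras \cite{AS1,AS2}. Both orders belong to one family: Forcey \cite{Fo} and Ronco \cite{Ro} attached to every graph $\Gamma$ a poset $L_\Gamma$ of \emph{maximal tubings}, by orienting the edges of the graph associahedron of \cite{CD}. Barnard and McConville proved that each face of this polytope is an interval of $L_\Gamma$. Among the open problems closing their paper \cite{BM}, they conjectured that the M\"obius function is $(-1)^d$ on a face of dimension $d$ and vanishes on all other intervals.

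The closest earlier result is due to Hersh \cite{He}. If the oriented graph of a simple polytope is the Hasse diagram of a lattice, then each open interval is contractible or homotopy equivalent to a sphere. This applies to the left-filled and right-filled graphs of \cite{BM} and, by \cite{Cycle}, to cycles. However, $L_\Gamma$ fails to be a lattice for seven graphs on four vertices, and so for every graph having one of them as a minor \cite{BM}. Edelman and Walker \cite{EW} need no lattice hypothesis, but they treat zonotopes, for which the normal cones of the vertices of an interval have a convex union. This convexity already fails for the pentagon of the Tamari lattice.

In this paper, we prove the conjecture for all graphs, together with its topological refinement. More generally, we determine the homotopy type of all intervals of the \emph{hypergraphic posets} of \cite{BP}. Our method has a parallel in the metasylvester lattice of Pons \cite{Pons}. There, trees are compared entry by entry through their tree-inversions, and an $m$-permutation is cut into ordinary permutations by keeping the $i^{th}$ occurrence of each letter. We also compare trees entry by entry, and we apply a similar cutting operation to the shuffles of two permutations. When one permutation slides through the other, the word of first occurrences never leaves an interval containing both. This motion replaces the straight segments of Edelman and Walker. In coordinates, it is a tropical segment in the sense of \cite{DS}.

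Section \ref{sub:hyper} recalls hypergraphic posets and attaches a chain of two vertices to each face. Section \ref{sub:graphs} states the result for graphs. In Section \ref{sub:first}, we use first occurrences to contract certain posets of faces. We deduce the homotopy type of all intervals, and the conjecture, in Section \ref{sub:homotopy}. Section \ref{sub:nesto} deals with nestohedra. Finally, Section \ref{sub:universal} shows that arbitrary hypergraphs behave very differently.

\textbf{Notation:} the topology of a poset is that of its order complex, and contractible spaces are nonempty. We write $\simeq$ for homotopy equivalence, $*$ for the join of spaces and $\Sigma$ for the suspension. The sphere $S^{-1}$ is empty.

\section{First description of the posets}

\subsection{The poset of a hypergraph}
\label{sub:hyper}

A \emph{hypergraph} $\HH$ is a set of nonempty subsets of $[n]=\{1,\dots,n\}$, called \emph{hyperedges}.

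\begin{Definition}
For $x\in\RR^n$ and $X\in\HH$, let $F_x(X)$ be the set of letters $i\in X$ for which $x_i$ is smallest. The maps $F_x$ are the \emph{faces} of $\HH$. We write $F\subseteq F'$ if $F(X)\subseteq F'(X)$ for all $X$. A \emph{vertex} is a face $T$ whose values are singletons, and we regard $T(X)$ as a letter.
\end{Definition}

These are the nonempty faces of the polytope $\Delta_\HH=\sum_{X\in\HH}\operatorname{conv}(e_i : i\in X)$, ordered by inclusion, and $F_x$ is the face on which $x$ is minimal \cite{Post,BBM}. We think of $x_i$ as the time at which the letter $i$ is written. If these times are distinct, then $x$ describes a permutation $\sigma$, and $F_x$ is the vertex $T_\sigma$ which picks in each hyperedge the first letter of $\sigma$. Every vertex arises in this way.

The \emph{hypergraphic poset} $P_\HH$ is the order on vertices generated by the relations $T_\sigma\le T_{\sigma'}$, where $\sigma'$ covers $\sigma$ in the right weak order. It is the transitive closure of a linear orientation of the graph of $\Delta_\HH$ \cite{BP}.

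As an example, take the hyperedges $13$, $14$, $24$, $134$, $124$, $1234$, and write a vertex as the list of its values in this order. Then $T_{1342}=114111$ and $T_{3421}=344343$. These lists play the role of the tree-inversions of \cite{Pons}, by the following result of G\'elinas \cite{Ge}. We include a short proof.

\begin{Proposition}
\label{prop:order}
We have $T\le U$ in $P_\HH$ if and only if $T(X)\le U(X)$ for all $X\in\HH$.
\end{Proposition}

\begin{proof}
Exchanging two adjacent letters $i<j$ can only change values from $i$ to $j$, so the condition is necessary.

For the converse, we use induction on the number of letters. If $V$ is a vertex of the hypergraph formed by the hyperedges avoiding a letter $a$, let $aV$ be the vertex obtained by writing $a$ first. The map $V\mapsto aV$ preserves the order. Write $T=aT'$ and $U=bU'$. If $a=b$, the induction applies to $T'$ and $U'$. Otherwise, let $V$ be the restriction of $U$ to the hyperedges avoiding $a$ and $b$. Entry by entry, we have $T'\le bV$ and $aV\le U'$. By induction, $T\le abV$ and $baV\le U$. If some hyperedge $X$ contains both $a$ and $b$, then $a=T(X)<U(X)=b$, so $abV\le baV$. If there is no such hyperedge, then $abV=baV$.
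\end{proof}

\begin{Definition}
The \emph{chain} of a face $F$ is the pair $(F^-,F^+)$ given by $F^-(X)=\min F(X)$ and $F^+(X)=\max F(X)$.
\end{Definition}

If $F=F_x$, then $F^-$ and $F^+$ are the faces of the points $x+\varepsilon(1,\dots,n)$ and $x-\varepsilon(1,\dots,n)$ for small $\varepsilon>0$. So they are vertices of $F$, and by Proposition \ref{prop:order} they are its least and greatest vertices. In our example, $x=(0,1,0,0)$ gives a pentagon with chain $(114111,344444)$.

Note that if $F_x$ and $F_y$ have a common vertex, then for all $\alpha,\beta>0$ and $X\in\HH$,
\begin{equation}
\label{eq:inter}
F_{\alpha x+\beta y}(X)=F_x(X)\cap F_y(X).
\end{equation}
This face is the intersection $F_x\cap F_y$.

\subsection{The poset of maximal tubings}
\label{sub:graphs}

A \emph{tube} of a graph $\Gamma$ on $[n]$ is a nonempty set of letters inducing a connected subgraph. When $\HH$ is the set of tubes, $\Delta_\HH$ is the graph associahedron. Its vertices are the elimination forests of $\Gamma$, and $T(X)$ is the letter of $X$ closest to a root. The poset $P_\HH$ is dual to the poset $L_\Gamma$ of \cite{BM}. Since the statements below are invariant under duality, we denote it by $L_\Gamma$ as well.

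The example above comes from the path $3-1-4-2$, one of the seven graphs for which $L_\Gamma$ is not a lattice. The next lemma is the non-revisiting chain property of \cite{BM}.

\begin{Lemma}
\label{lem:faces}
The set of vertices of a face $F$ of a graph associahedron is the interval $[F^-,F^+]$.
\end{Lemma}

\begin{proof}
Let $F=F_x$ and $F^-\le V\le F^+$. Suppose that $j=V(X)$ is not in $F(X)$ for some tube $X$. Follow a path inside $X$ from $j$ to $F(X)$, and stop at the first letter $i$ with $x_i<x_j$. The letters visited form a tube $Y$ with $F(Y)=\{i\}$, so $V(Y)=i$. But $j\in Y\subseteq X$ and $V(X)=j$ imply $V(Y)=j$, a contradiction.
\end{proof}

\begin{Theorem}
\label{thm:graphs}
Let $\Gamma$ be any graph and let $T<U$ in $L_\Gamma$. If $[T,U]$ is the set of vertices of a face of dimension $d$, then $(T,U)\simeq S^{d-2}$ and $\mu(T,U)=(-1)^d$. Otherwise, $(T,U)$ is contractible and $\mu(T,U)=0$.
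\end{Theorem}

The statement on $\mu$ is the conjecture of Barnard and McConville. In their notation, a face is a tubing $\mathcal X$ containing all maximal tubes, and $d=n-|\mathcal X|$. We prove the theorem in Section \ref{sub:homotopy}.

\section{Repeated letters and topological properties}

We use three standard facts \cite[Section 10]{Bj95}, \cite[Section 4.G]{Ha}.
\begin{itemize}
\item \emph{Fiber lemma.} An order-preserving map $f:P\to Q$ of finite posets is a homotopy equivalence if all the fibers $f^{-1}(Q_{\le q})$ are contractible, or if all the fibers $f^{-1}(Q_{\ge q})$ are contractible.
\item \emph{Order homotopy.} If $\varphi:P\to P$ preserves the order and $\varphi(z)\le z$ for all $z$, then $P\simeq\varphi(P)$.
\item \emph{Nerve theorem.} Consider a finite cover of a metric space by open sets, or of a simplicial complex by subcomplexes. If all nonempty intersections are contractible, then the space is homotopy equivalent to the nerve of the cover.
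\end{itemize}

\subsection{First occurrences}
\label{sub:first}

Given $x,y\in\RR^n$, write each letter $i$ twice, at the times $x_i$ and $y_i$. When all times are distinct, the result is a $2$-permutation in the sense of \cite{Pons}: a shuffle of the permutations described by $x$ and $y$.

\begin{Definition}
The \emph{vector of first occurrences} of $x$ and $y$ is the vector $x\sqcap y$ with coordinates $\min(x_i,y_i)$.
\end{Definition}

As an example, $\mathbf{3}1342\mathbf{421}$ is a shuffle of $1342$ and $\mathbf{3421}$, and its first occurrences spell $3142$. Each entry of $T_{3142}=314313$ comes from $114111$ or from $344343$. This is a general fact.

\begin{Lemma}
\label{lem:merge}
For $X\in\HH$, let $\xi=\min_{i\in X}x_i$ and $\eta=\min_{i\in X}y_i$. Then $F_{x\sqcap y}(X)$ is equal to $F_x(X)$ if $\xi<\eta$, to $F_y(X)$ if $\xi>\eta$, and to $F_x(X)\cup F_y(X)$ if $\xi=\eta$.
\end{Lemma}

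\begin{proof}
The minimum of $x\sqcap y$ on $X$ is $\min(\xi,\eta)$. It is reached at $i$ exactly when $x_i$ or $y_i$ has this value.
\end{proof}

For two vertices $T<U$, we consider the following poset of faces, ordered by inclusion:
\[
\FF(T,U)=\{F : F^-=T,\ F^+\le U\}.
\]
By Proposition \ref{prop:order}, a face $F$ belongs to it if and only if
\begin{equation}
\label{eq:box}
T(X)\in F(X)\subseteq[T(X),U(X)]\qquad\text{for all }X\in\HH.
\end{equation}
We call a hyperedge $X$ \emph{active} if $T(X)\ne U(X)$. We call a face $F\in\FF(T,U)$ \emph{marked} if $U(X)\in F(X)$ for some active $X$. The next proposition is the heart of the paper.

\begin{Proposition}
\label{prop:key}
Let $T<U$ and $E\in\FF(T,U)$. Let $\AAA$ be a subset of $\{F\in\FF(T,U) : E\subseteq F\}$ such that
\begin{enumerate}
\item if $F\in\AAA$, $F'\in\FF(T,U)$ and $F\subseteq F'$, then $F'\in\AAA$,
\item every marked face containing $E$ belongs to $\AAA$.
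\end{enumerate}
Then $\AAA$ is contractible.
\end{Proposition}

\begin{proof}
Consider the sets
\[
D=\{x\in\RR^n : E\subseteq F_x\in\FF(T,U)\},\qquad B=\{x\in\RR^n : F_x\in\AAA\}\subseteq D.
\]
By \eqref{eq:box}, the set $D$ is defined by the conditions $x_{T(X)}\le x_j$ for $j\in X\in\HH$, with equality if $j\in E(X)$ and strict inequality if $j\notin[T(X),U(X)]$. So $D$ is convex. It is nonempty because $E$ is a face.

\emph{Step 1: $B\simeq\AAA$.} For $F\in\AAA$, let $O_F=\{x\in B : F_x\subseteq F\}$. These sets cover $B$. They are open in $B$, because $F_x\subseteq F$ means that $\min_{i\in F(X)}x_i<x_j$ for all $X$ and all $j\in X\setminus F(X)$. Choose $y$ with $F_y=F$. For $x\in O_F$ and $0<t<1$, the face of $(1-t)x+ty$ is $F_x$, by \eqref{eq:inter}. So $O_F$ is star-shaped about $y$, hence contractible.

Let $F_1,\dots,F_k\in\AAA$ and let $F\in\FF(T,U)$ be their intersection. The intersection of the sets $O_{F_i}$ is $O_F$ if $F\in\AAA$. Otherwise it is empty, by Condition (1). The subposets $\{F'\in\AAA : F'\subseteq F\}$, for $F\in\AAA$, intersect according to the same rule. Each has a maximum, and their order complexes cover that of $\AAA$. The two covers have the same nerve, so $B\simeq\AAA$.

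\emph{Step 2: $B$ is contractible.} Fix $p\in\RR^n$ with $F_p=U$. We slide $p$ through $x$, that is, we set
\[
h_s(x)=x\sqcap(p_1+s,\dots,p_n+s).
\]
For $x\in D$, define
\[
s_0(x)=\max_{X\text{ active}}\big(x_{T(X)}-p_{U(X)}\big),\qquad s_1(x)=\max_{i\in[n]}\,(x_i-p_i).
\]
Active hyperedges exist since $T\ne U$. Both functions are continuous, and $s_0\le s_1$ because $x_{T(X)}\le x_{U(X)}$. We claim that for $x\in D$ and $s\ge s_0(x)$,
\begin{equation}
\label{eq:grow}
F_x(X)\subseteq F_{h_s(x)}(X)\subseteq F_x(X)\cup\{U(X)\}\qquad\text{for all }X\in\HH.
\end{equation}
If $X$ is active, the two minima of Lemma \ref{lem:merge} are $\xi=x_{T(X)}$ and $\eta=p_{U(X)}+s$. We have $\xi\le\eta$, and \eqref{eq:grow} follows. If $X$ is not active, then $F_x(X)=F_p(X)=\{T(X)\}$, and the three cases of the lemma all give this set.

By \eqref{eq:box} and \eqref{eq:grow}, we get $h_s(x)\in D$ for $s\ge s_0(x)$. If moreover $x\in B$, then $h_s(x)\in B$ by Condition (1). For $s=s_0(x)$, we have $\xi=\eta$ for some active $X$, so the face of $h_s(x)$ is marked. By Condition (2), the formula $\rho(x)=h_{s_0(x)}(x)$ defines a continuous map $\rho:D\to B$. In particular, $B$ is nonempty.

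Finally, $h_{s_1(x)}(x)=x$. Letting $s$ move linearly from $s_0(x)$ to $s_1(x)$ gives a homotopy inside $B$ from $\rho|_B$ to the identity. Since $\rho|_B$ factors through the convex set $D$, the identity of $B$ is homotopic to a constant map.
\end{proof}

We write $L(T,U)=\FF(T,U)\setminus\{T\}$. The face $T$ is not marked, so the choice $E=T$ gives the following.

\begin{Corollary}
\label{cor:link}
For all $T<U$, the poset $L(T,U)$ is contractible.
\end{Corollary}

\subsection{Homotopy type and M\"obius function}
\label{sub:homotopy}

We can now describe all intervals of all hypergraphic posets.

\begin{Theorem}
\label{thm:main}
Let $\HH$ be any hypergraph and let $T<U$ in $P_\HH$. Let $G$ be the smallest face containing $T$ and $U$.
\begin{enumerate}
\item If the chain of $G$ is not $(T,U)$, then the open interval $(T,U)$ is contractible.
\item Otherwise, the open interval is homotopy equivalent to $S^{\dim G-2}*\Lambda$, where $\Lambda$ is the poset of faces $F\ne G$ having the same chain as $G$.
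\end{enumerate}
\end{Theorem}

As an example, let $T=114111$ and $U=344343$. Then $G$ is the pentagon of Section \ref{sub:hyper} and $G^+=344444\ne U$, so we are in the first case. Indeed, the open interval consists of the single vertex $314313$.

\begin{proof}
Write $L=L(T,U)$ and $L^\circ=\{F\in L : F^+\ne U\}$. The map $F\mapsto F^+$ sends $L^\circ$ to the open interval and preserves the order. For $T<V<U$, the preimage of $(T,V]$ is $L(T,V)$. By Corollary \ref{cor:link} and the fiber lemma, the open interval is homotopy equivalent to $L^\circ$.

A face $F\in L$ satisfies $F^+=U$ if and only if it contains $U$, that is, if and only if it contains $G$. If such a face exists, then $T=F^-\le G^-\le T$ and $U\le G^+\le F^+=U$, so $G$ has chain $(T,U)$. In the first case, we therefore have $L^\circ=L$, which is contractible.

In the second case, $L$ is the disjoint union of $L^\circ$, $\{G\}$ and $\Lambda$, and $\Lambda=\{F\in L : G\subsetneq F\}$. We set
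\[
L'=\{F\in L\setminus\{G\} : F\cap G\ne T\},
\]
and we prove three equivalences.

\emph{(a) $L^\circ\simeq L\setminus\{G\}$.} We apply the fiber lemma to the inclusion, with lower fibers. The fiber below $F\in L^\circ$ has a maximum. The fiber below $F\in\Lambda$ consists of the faces $F'$ with $T\subsetneq F'\subseteq F$ and $G\not\subseteq F'$. Let $Q$ be the vertex figure of $F$ at $T$, in which $G$ gives a nonempty proper face. The fiber is the poset of nonempty faces of $Q$ which do not contain this face. Their union is the union of the facets of $Q$ which do not contain it. These are the facets invisible from a point just beyond that face, and they form a ball \cite[Section 8.2]{Zi}.

\emph{(b) $L'\simeq L\setminus\{G\}$.} We apply the fiber lemma to the inclusion, with upper fibers. The fiber above $E\in L'$ has a minimum. If $E\in L$ and $E\cap G=T$, then $E\not\subseteq G$, and the fiber above $E$ is
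\[
\AAA=\{F\in\FF(T,U) : E\subseteq F,\ F\cap G\ne T\}.
\]
It clearly satisfies Condition (1) of Proposition \ref{prop:key}. If $F$ is marked, then $F(X)\cap G(X)$ contains the two letters $T(X)$ and $U(X)$ for some active $X$. So $F\cap G\ne T$ by \eqref{eq:inter}, and Condition (2) holds. Hence $\AAA$ is contractible.

\emph{(c) $L'\simeq S^{\dim G-2}*\Lambda$.} For $F\in L'$, set $\varphi(F)=F$ if $F\in\Lambda$, and $\varphi(F)=F\cap G$ otherwise. This map sends $L'$ to itself, preserves the order and satisfies $\varphi(F)\subseteq F$. Its image is the union of $\{F : T\subsetneq F\subsetneq G\}$ and $\Lambda$. Every element of the first part is below every element of the second, so the order complex of the image is their join. The first part is the face poset of the boundary of the vertex figure of $G$ at $T$, a sphere of dimension $\dim G-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
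By Lemma \ref{lem:faces}, a face has chain $(T,U)$ if and only if its set of vertices is $[T,U]$. So there is at most one such face. If there is one, it is $G$ and $\Lambda$ is empty. If there is none, we are in the first case of Theorem \ref{thm:main}. The values of $\mu$ follow, since $\mu(T,U)$ is the reduced Euler characteristic of the open interval.
\end{proof}

For general hypergraphs, the M\"obius function is a signed count of faces.

\begin{Corollary}
\label{cor:mobius}
For $T\le U$ in any hypergraphic poset,
\[
\mu(T,U)=\sum_{F^-=T,\ F^+=U}(-1)^{\dim F}.
\]
\end{Corollary}

\begin{proof}
Call $\nu(T,U)$ the right-hand side. We have $\nu(T,T)=1$. For $T<U$, the poset $L(T,U)$ is the face poset of a complex of faces of the vertex figure at $T$, in which $F$ has dimension $\dim F-1$. Its Euler characteristic is $1$ by Corollary \ref{cor:link}. This says that $\sum_{T\le V\le U}\nu(T,V)=0$, which is the recursion defining $\mu$.
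\end{proof}

We also get an analogue, for all graphs, of the connectivity of reduced words under braid moves. A \emph{polygon move} on a saturated chain replaces one side of a face of dimension $2$ by the other side.

\begin{Corollary}
Any two maximal chains of an interval of $L_\Gamma$ are connected by polygon moves.
\end{Corollary}

\begin{proof}
We use induction on the size of $[T,U]$, and we may assume that $(T,U)$ is nonempty. If it is disconnected, then $[T,U]$ is a polygon by Theorem \ref{thm:graphs}, and one move suffices. Suppose it is connected. Two maximal chains through the same $V\in(T,U)$ are connected, by induction on $[T,V]$ and $[V,U]$. Two comparable elements of $(T,U)$ lie on a common maximal chain, and the result follows.
\end{proof}

\section{Nestohedra and other hypergraphs}

\subsection{Building sets}
\label{sub:nesto}

A hypergraph is a \emph{building set} if it contains the singletons and the union of any two intersecting hyperedges. Its polytope is a \emph{nestohedron}. Lemma \ref{lem:faces} may now fail, and several faces may have the same chain.

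We recall the description of the faces \cite[Section 7]{Post}. A face $G$ is encoded by a rooted forest whose nodes, called \emph{blocks}, partition $[n]$. The union $D_\alpha$ of a block $\alpha$ and its descendants is a hyperedge. Each hyperedge $X$ meets a unique highest block $\alpha$, and then $X\subseteq D_\alpha$ and $G(X)=X\cap\alpha$. The faces containing $G$ are obtained by contracting sets of edges of the forest. We say that an edge is \emph{absorbable} if its contraction does not change the chain of $G$.

\begin{Theorem}
Let $\HH$ be a building set, let $T<U$, and let $G$ be the smallest face containing $T$ and $U$. If $G$ has chain $(T,U)$ and no absorbable edge, then the open interval $(T,U)$ is homotopy equivalent to $S^{\dim G-2}$. Otherwise it is contractible.
\end{Theorem}

As an example, let the hyperedges be $24$, $1234$ and the singletons, and let $T=21$ and $U=43$. The face $G$ is a square, with root block $\{1,3\}$ and child $\{2,4\}$. The edge between them is not absorbable, since $4\notin[1,3]$. The open interval consists of $22<23$ and $41$. It has the homotopy type of $S^0$, although $22$ is not a vertex of $G$.

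\begin{proof}
By Theorem \ref{thm:main}, we may assume that $G$ has chain $(T,U)$. A face of $\Lambda$ contracts only absorbable edges, because every face between it and $G$ has the same chain. So $\Lambda$ is empty if there is no absorbable edge. Otherwise, let $F$ be obtained by contracting all absorbable edges. We show that $F\in\Lambda$. Then $\Lambda$ has a maximum, and $S^{\dim G-2}*\Lambda$ is contractible.

Let $X\in\HH$ have highest block $\beta_0$, and let $j\in F(X)\setminus G(X)$. We must prove that $j\in[T(X),U(X)]$. There is a descending path $\beta_0,\beta_1,\dots,\beta_k$ of absorbable edges with $k\ge1$ and $j\in\beta_k$. The hyperedges $X$ and $D_{\beta_1}$ both contain $j$, so their union $X'$ is a hyperedge, and $G(X')=G(X)$. Contracting the edge $\beta_0\beta_1$ adds $\beta_1$ to $G(X')$. As this edge is absorbable, we get $\beta_1\subseteq[T(X),U(X)]$. In the same way, contracting $\beta_i\beta_{i+1}$ adds $\beta_{i+1}$ to $G(D_{\beta_i})=\beta_i$, so $\beta_{i+1}\subseteq[\min\beta_i,\max\beta_i]$. Hence $j\in[T(X),U(X)]$.
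\end{proof}

\subsection{Link with arbitrary complexes}
\label{sub:universal}

For general hypergraphs, the factor $\Lambda$ of Theorem \ref{thm:main} can be complicated.

\begin{Theorem}
Let $K$ be a simplicial complex with $p\ge1$ vertices. Some hypergraphic poset has an open interval homotopy equivalent to $\Sigma^{p+1}K$.
\end{Theorem}

As an example, $p$ isolated points give a wedge of $p-1$ spheres. So the M\"obius functions of hypergraphic posets are unbounded. A triangulation of the projective plane gives an interval with torsion in its homology.

\begin{proof}
Let $[p]$ be the vertex set of $K$ and let $\sigma_1,\dots,\sigma_q$ be its facets. We use the letters
\[
a_1<\dots<a_p<c<b_1<\dots<b_q<c'<a'_1<\dots<a'_p.
\]
The hyperedges are the sets $X_i=\{a_i,c,a'_i\}$, the set $Y=\{c,b_1,\dots,b_q,c'\}$, and the pairs $\{a_i,b_j\}$ with $i\notin\sigma_j$. Write all the $a_i$ and $a'_i$ at time $0$, then $c$ and $c'$ at time $1$, then all the $b_j$ at time $2$. The resulting face $G$ is a cube of dimension $p+1$. Let $(T,U)$ be its chain.

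A face $F_x$ has this chain if and only if
\[
x_{a_i}=x_{a'_i}\le x_c=x_{c'}\le x_{b_j}\ \text{ for all } i,j,\qquad x_{a_i}<x_{b_j}\ \text{ for } i\notin\sigma_j.
\]
It is determined by the sets $I=\{i : x_{a_i}=x_c\}$ and $J=\{j : x_{b_j}=x_c\}$, and inclusion of faces corresponds to inclusion of these sets. The pairs $(I,J)$ which occur are those with $I\subseteq\sigma_j$ for all $j\in J$. They form a simplicial complex $Z$ on the disjoint union of $[p]$ and $[q]$. The empty pair corresponds to $G$, so $G$ is the smallest face containing $T$ and $U$, and $\Lambda$ is the face poset of $Z$.

It is known that $Z\simeq\Sigma K$ \cite{NR,Bar}, and we recall the argument. The complex $Z$ is the union of the full simplex on $[p]$ and of the union $Z'$ of the closed stars of the vertices $j\in[q]$. Any intersection of these stars is a cone, so $Z'$ is contractible by the nerve theorem. The two pieces are contractible and meet along $K$, which gives $Z\simeq\Sigma K$. By Theorem \ref{thm:main}, the open interval is homotopy equivalent to $S^{p-1}*\Sigma K=\Sigma^{p+1}K$.
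\end{proof}

\begin{Remark}
Theorem \ref{thm:main} does not extend to all deformations of the permutahedron. The octahedron with vertices $e_i+e_j$, for $1\le i<j\le4$, gives the poset $12<13<14,23<24<34$. The smallest face containing $13$ and $24$ is the whole octahedron, whose least vertex is $12$. Yet the open interval between $13$ and $24$ consists of two incomparable elements.
\end{Remark}

\end{document}
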